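\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vscr}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of Min-Sum Convergence\\ for Quadratic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Moallemi and Van Roy that
min-sum message passing minimizes a quadratic function from every
convex-dominated initial condition. One inequality, applied to two convex
decompositions, controls both the quadratic and the linear parameters. No
walk-sums or computation trees are needed.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $(V,E)$ be a finite undirected graph, and suppose that
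we wish to minimize
\[
f(x)=\tfrac12 x^\top\Gamma x-h^\top x,\qquad \Gamma\succ 0,
\]
over $x\in\R^V$. The objective is presented through a {\it decomposition}
into quadratic functions,
\[
f(x)=\sum_{i\in V}f_i(x_i)+\sum_{(i,j)\in E}f_{ij}(x_i,x_j).
\]
The min-sum algorithm, which in this setting is Gaussian belief propagation,
searches for the minimizer by exchanging messages along the edges. Its answer
is correct whenever it converges \cite{WF,RV}, but on a graph with cycles it
need not converge.

Weiss and Freeman \cite{WF} proved convergence under diagonal dominance.
Malioutov, Johnson and Willsky \cite{MJW} extended this to walk-summable
matrices, for the decomposition $f_{ij}=\Gamma_{ij}x_ix_j$ and zero initial
messages. Moallemi and Van Roy \cite{MV} allowed far more general starting
points, described in terms of the following notion.

\begin{definition}{\bf (Convex Decomposition)}\\
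A decomposition is convex if all its vertex terms are strictly convex and all
its edge terms are convex. If $f$ has one, it is called convex decomposable.
\end{definition}

Their theorem says that the algorithm succeeds from any decomposition that is
dominated by a convex one. The proof treats the quadratic coefficients of the
messages by monotonicity and a scaling inequality. It then bounds the
spectral radius of the update of the linear coefficients, and identifies
their limit, by matching non-backtracking walks with sets of walks on an
infinite computation tree. A perturbation argument joins the two parts.

Later arguments based on computation trees give convergence rates, but for
fewer initial conditions. In the notation of Section~\ref{se:case}, the
result for convex programs in \cite{MVconvex} assumes $\gamma^{(0)}\le\0$,
and that of Zhang and Fu \cite{ZF} starts from zero messages. Another line of
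work develops convergence criteria for wider classes of initial conditions
and factorizations \cite{SW14,SW15,Du,LW}. The necessary and sufficient
criteria of \cite{SW15,Du} involve the spectral radius of the linear update,
which must still be bounded in order to obtain the theorem.

This paper proves the full theorem of \cite{MV}, and its asynchronous
extension, without quoting any convergence result. The quadratic coefficients
have a fixed point $\gamma^*$ that lies below the coefficients $v$ of
{\it every} convex decomposition. A one-line computation shows that the gap
$v-\gamma^*$ is the weight vector of a maximum norm contraction. Taking for
$v$ the decomposition that dominates the initial condition gives convergence
of the quadratic coefficients. Taking a second, specially scaled
decomposition gives convergence of the linear ones.

Several ingredients are borrowed. The parameterization and the monotone
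construction of $\gamma^*$ follow \cite{MV,RV}. The gap $v-\gamma^*$ appears
in the uniqueness argument of \cite{MV}, and such comparisons are classical
for monotone concave maps \cite{Kr}. Lemma~\ref{le:scaled} is the known
relation between convex decomposability and scaled diagonal dominance
\cite{MJW}. Measuring the error by gradients at the optimum comes from
\cite{MVconvex}, and the treatment of delays is the standard one \cite{BT}.
The step that we have not seen elsewhere is the use of the gap of the scaled
decomposition to control the linear coefficients. It replaces the whole
walk-sum analysis.

\section{The Min-Sum Algorithm}

Write $N(i)$ for the set of neighbors of $i$, and identify functions that
differ by a constant. Starting from quadratic messages $J^{(0)}_{i\to j}$,
the algorithm computes
\begin{multline}\label{eq:J}
J^{(t+1)}_{i\to j}(x_j)=\min_{y}\Big(f_i(y)+f_{ij}(y,x_j)\\
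+\sum_{u\in N(i)\setminus j}J^{(t)}_{u\to i}(y)\Big).
\end{multline}
As in \cite{MV}, we record the state at time $t$ as a new decomposition of
$f$:
\begin{align*}
f^{(t)}_j(x_j)&=f_j(x_j)+\sum_{i\in N(j)}J^{(t)}_{i\to j}(x_j),\\
f^{(t)}_{ij}(x_i,x_j)&=f_{ij}(x_i,x_j)-J^{(t)}_{j\to i}(x_i)
-J^{(t)}_{i\to j}(x_j).
\end{align*}
The estimate $x^{(t)}_j$ is the minimizer of $f^{(t)}_j$.

\section{The Quadratic Case}\label{se:case}

We keep the normalization of \cite{MV}: $\Gamma$ is symmetric,
$\Gamma_{ii}=1$, and for $i\ne j$ the entry $\Gamma_{ij}$ is nonzero exactly
when $(i,j)\in E$. Let $x^*=\Gamma^{-1}h$ be the minimizer of $f$. Let
$\vec E$ contain both orientations, $ij$ and $ji$, of each edge. Products,
quotients, absolute values, inequalities and limits of vectors are taken
componentwise.

Every decomposition has the form
\begin{align*}
f_{ij}&=\tfrac12\Gamma_{ij}^2\big(\gamma_{ji}x_i^2+\gamma_{ij}x_j^2\big)
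+\Gamma_{ij}x_ix_j-z_{ji}x_i-z_{ij}x_j,\\
f_j&=\tfrac12\Big(1-\sum_{i\in N(j)}\Gamma_{ij}^2\gamma_{ij}\Big)x_j^2
-\Big(h_j-\sum_{i\in N(j)}z_{ij}\Big)x_j,
\end{align*}
with {\it quadratic parameters} $\gamma\in\R^{\vec E}$ and {\it linear
parameters} $z\in\R^{\vec E}$. Inspecting the Hessians shows that it is
convex exactly when $\gamma$ belongs to the set $\Vscr$ of vectors $v>\0$
such that
\begin{equation}\label{eq:V}
\Gamma_{ij}^2v_{ij}v_{ji}\ge1,\qquad
\sum_{i\in N(j)}\Gamma_{ij}^2v_{ij}<1,
\end{equation}
for all edges $(i,j)$ and all vertices $j$, respectively.

Define a matrix $S$ with nonnegative entries, and a map $F$, by
\[
(S\gamma)_{ij}=\sum_{u\in N(i)\setminus j}\Gamma_{ui}^2\gamma_{ui},
\qquad F(\gamma)=\frac{\1}{\1-S\gamma}.
\]
When $S\gamma^{(t)}<\1$, completing the square in \eqref{eq:J} gives
\begin{align}
\gamma^{(t+1)}&=F(\gamma^{(t)}),\label{eq:gamma}\\
z^{(t+1)}_{ij}&=\gamma^{(t+1)}_{ij}\Gamma_{ij}
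\Big(h_i-\sum_{u\in N(i)\setminus j}z^{(t)}_{ui}\Big).\label{eq:z}
\end{align}
The estimates are
\begin{equation}\label{eq:x}
x^{(t)}_j=\frac{h_j-\sum_{i\in N(j)}z^{(t)}_{ij}}
{1-\sum_{i\in N(j)}\Gamma_{ij}^2\gamma^{(t)}_{ij}},
\end{equation}
provided that the denominator is positive.

\begin{definition}{\bf (Convex-Dominated Decomposition)}\\
A decomposition $\{f_i,f_{ij}\}$ is convex-dominated if $f$ has a convex
decomposition $\{g_i,g_{ij}\}$ for which every $g_{ij}-f_{ij}$ is convex.
\end{definition}

The cross terms cancel in $g_{ij}-f_{ij}$, so this says precisely that
$\gamma\le v$ for some $v\in\Vscr$. The result to be proved is Theorem~1 of
\cite{MV}.

\begin{theorem}\label{th:main}{\bf (Min-Sum Convergence)}\\
Let $f$ be convex decomposable, and let $\{f^{(0)}_i,f^{(0)}_{ij}\}$ be
convex-dominated. Then all iterates are well defined, and $\gamma^{(t)}$,
$z^{(t)}$ and $x^{(t)}$ converge geometrically. The limit of $x^{(t)}$ is
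$x^*$, so $f(x^{(t)})\to\min_x f(x)$.
\end{theorem}

The next two sections treat $\gamma^{(t)}$ and $z^{(t)}$, and
Section~\ref{se:overall} concludes the proof. Throughout, $\Vscr$ is assumed
to be nonempty.

\section{Convergence of Quadratic Parameters}

For $v\in\Vscr$, the conditions \eqref{eq:V} give
$1-(Sv)_{ij}>\Gamma_{ij}^2v_{ji}\ge1/v_{ij}$, that is,
\begin{equation}\label{eq:super}
Sv<\1-\1/v.
\end{equation}
Hence $F$ is defined, continuous and order preserving on the set
$\{\gamma:\gamma\le v\}$, and on this set
\begin{equation}\label{eq:invariant}
\0<F(\gamma)\le F(v)<v.
\end{equation}
In particular, the sequence $\0,F(\0),F(F(\0)),\dots$ increases and stays
below $v$. Its limit $\gamma^*$ is a fixed point of $F$ and does not depend
on $v$. By \eqref{eq:invariant},
\begin{equation}\label{eq:star}
S\gamma^*=\1-\1/\gamma^*,\qquad
\0<\gamma^*<v\quad\text{for all }v\in\Vscr.
\end{equation}

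The following lemma will be used twice.

\begin{lemma}\label{le:contraction}{\bf (Contraction)}\\
Let $v\in\Vscr$, and let $a^{(t)},d^{(t)}\in\R^{\vec E}$ satisfy
\[
d^{(t+1)}=a^{(t)}\,(Sd^{(t)}),\qquad
\limsup_{t\to\infty}|a^{(t)}|\le v\gamma^*.
\]
Then $d^{(t)}\to\0$ geometrically.
\end{lemma}
\begin{IEEEproof}
Put $p=v-\gamma^*>\0$. Subtracting the equation in \eqref{eq:star} from
\eqref{eq:super} gives
\begin{equation}\label{eq:key}
Sp<\frac{\1}{\gamma^*}-\frac{\1}{v}=\frac{p}{v\gamma^*}.
\end{equation}
There are finitely many components, so for some $\theta\in(0,1)$ and $t_0$,
\begin{equation}\label{eq:theta}
|a^{(t)}|\,(Sp)\le\theta p\qquad\text{for all }t\ge t_0.
\end{equation}
Let $\|d\|=\max_{ij}|d_{ij}|/p_{ij}$. Since $|Sd|\le\|d\|\,Sp$, we get
$\|d^{(t+1)}\|\le\theta\|d^{(t)}\|$ for $t\ge t_0$.
\end{IEEEproof}

\begin{theorem}\label{th:quad}{\bf (Quadratic Parameters)}\\
If $\gamma^{(0)}\le v$ for some $v\in\Vscr$, then $\0<\gamma^{(t)}<v$ for all
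$t\ge1$, and $\gamma^{(t)}\to\gamma^*$ geometrically.
\end{theorem}
\begin{IEEEproof}
The bounds follow from \eqref{eq:invariant}. By \eqref{eq:gamma} and
\eqref{eq:star}, $\1/\gamma^*-\1/\gamma^{(t+1)}=S(\gamma^{(t)}-\gamma^*)$, so
\begin{equation}\label{eq:quaderr}
\gamma^{(t+1)}-\gamma^*=\gamma^{(t+1)}\gamma^*\,S(\gamma^{(t)}-\gamma^*).
\end{equation}
Apply Lemma~\ref{le:contraction} with $a^{(t)}=\gamma^{(t+1)}\gamma^*$, which
lies between $\0$ and $v\gamma^*$.
\end{IEEEproof}

\section{Convergence of Linear Parameters}

\subsection{A Second Convex Decomposition}

\begin{lemma}\label{le:scaled}{\bf (Scaled Decomposition)}\\
There is a positive vector $w\in\R^V$ such that
\[
\bar v_{ij}=\frac{w_i}{|\Gamma_{ij}|\,w_j}
\]
defines an element $\bar v$ of $\Vscr$.
\end{lemma}
\begin{IEEEproof}
Let $B$ have entries $|\Gamma_{ij}|$ off the diagonal and zeros on it, and
take any $v\in\Vscr$. The first condition in \eqref{eq:V} gives
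\[
2|\Gamma_{ij}|x_ix_j\le\Gamma_{ij}^2\big(v_{ji}x_i^2+v_{ij}x_j^2\big).
\]
Summing over the edges and using the second condition, we find
$x^\top Bx<x^\top x$ for $x\ne\0$. So $\frac12x^\top(I-B)x-\1^\top x$ has a
unique minimizer $w$. Replacing $w$ by $|w|$ cannot increase this function,
hence $w\ge\0$. The optimality condition $w=\1+Bw$ now gives $w>Bw\ge\0$.
Finally, $\Gamma_{ij}^2\bar v_{ij}\bar v_{ji}=1$ and
$\sum_{i\in N(j)}\Gamma_{ij}^2\bar v_{ij}=(Bw)_j/w_j<1$.
\end{IEEEproof}

\subsection{The Error Recursion}

Define
\begin{equation}\label{eq:e}
e^{(t)}_{ij}=z^{(t)}_{ij}-\Gamma_{ij}x^*_i
-\Gamma_{ij}^2\gamma^{(t)}_{ij}x^*_j.
\end{equation}
Up to sign, this is the derivative of $f^{(t)}_{ij}$ with respect to $x_j$ at
the optimum.

\begin{theorem}\label{th:lin}{\bf (Linear Parameters)}\\
If $\gamma^{(0)}\le v$ for some $v\in\Vscr$, then $e^{(t)}\to\0$
geometrically, for every $z^{(0)}$.
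\end{theorem}
\begin{IEEEproof}
From $h_i=x^*_i+\sum_{u\in N(i)}\Gamma_{ui}x^*_u$ and \eqref{eq:e},
\begin{multline*}
h_i-\sum_{u\in N(i)\setminus j}z^{(t)}_{ui}
=\big(1-(S\gamma^{(t)})_{ij}\big)x^*_i+\Gamma_{ij}x^*_j\\
-\sum_{u\in N(i)\setminus j}e^{(t)}_{ui}.
\end{multline*}
Multiply by $\gamma^{(t+1)}_{ij}\Gamma_{ij}$ and use \eqref{eq:gamma} and
\eqref{eq:z} to obtain
\[
e^{(t+1)}_{ij}=-\gamma^{(t+1)}_{ij}\Gamma_{ij}
\sum_{u\in N(i)\setminus j}e^{(t)}_{ui}.
\]
With $w$ from Lemma~\ref{le:scaled}, put
$d^{(t)}_{ij}=e^{(t)}_{ij}/(\Gamma_{ij}^2w_j)$. The recursion becomes
\begin{equation}\label{eq:linerr}
d^{(t+1)}_{ij}=-\frac{w_i}{\Gamma_{ij}w_j}\,\gamma^{(t+1)}_{ij}\,
(Sd^{(t)})_{ij}.
\end{equation}
The coefficient has absolute value $\bar v_{ij}\gamma^{(t+1)}_{ij}$, which
tends to $\bar v_{ij}\gamma^*_{ij}$ by Theorem~\ref{th:quad}. Apply
Lemma~\ref{le:contraction} with $\bar v$ in place of $v$.
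\end{IEEEproof}

\section{Overall Convergence}\label{se:overall}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
By hypothesis, $\gamma^{(0)}\le v$ for some $v\in\Vscr$.
Theorem~\ref{th:quad} keeps $\gamma^{(t)}\le v$ for all $t$. Hence the
updates are well defined, and by \eqref{eq:V} the denominators in
\eqref{eq:x} are bounded below by a positive constant.
Theorems~\ref{th:quad} and~\ref{th:lin} give, at a geometric rate,
\[
\gamma^{(t)}\to\gamma^*,\qquad
z^{(t)}_{ij}\to\Gamma_{ij}x^*_i+\Gamma_{ij}^2\gamma^*_{ij}x^*_j.
\]
Substituting \eqref{eq:e} and $h=\Gamma x^*$ into \eqref{eq:x} gives
\begin{equation}\label{eq:xerr}
x^{(t)}_j-x^*_j=-\frac{\sum_{i\in N(j)}e^{(t)}_{ij}}
{1-\sum_{i\in N(j)}\Gamma_{ij}^2\gamma^{(t)}_{ij}},
\end{equation}
which tends to zero geometrically.
\end{IEEEproof}

\subsection{Asynchronous Convergence}

The same proof covers the totally asynchronous model \cite{BT}, for which
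\cite{MV} outlines an extension. Each vertex $i$ has an infinite set $T^i$ of
update times. At $t\in T^i$, it recomputes its outgoing parameters by
\eqref{eq:gamma} and \eqref{eq:z}, using for each neighbor $u$ the pair
$(\gamma_{ui},z_{ui})$ from some time $\tau_{ui}(t)\le t$. At other times its
outgoing parameters do not change. The only requirement on the delays is that
$\tau_{ui}(t)\to\infty$ as $t\to\infty$ in $T^i$.

\begin{theorem}{\bf (Asynchronous Updates)}\\
Under the hypotheses of Theorem~\ref{th:main}, the totally asynchronous
iterates are well defined and have the same limits as the synchronous ones.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:invariant} and induction, $\gamma^{(t)}\le v$ for all $t$, and
each component is positive from its first update on. The identities
\eqref{eq:quaderr} and \eqref{eq:linerr} were derived from a single update.
They therefore hold for each updated component, with the delayed errors on
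the right, while the other components keep their errors. So it is enough to
show that $d^{(t)}\to\0$ in Lemma~\ref{le:contraction} when the recursion is
run in this way.

By \eqref{eq:theta}, an update at a time $t\ge t_0$ in $T^i$ gives
\[
|d^{(t+1)}_{ij}|/p_{ij}\le\theta\max_{u\in N(i)}\|d^{(\tau_{ui}(t))}\|.
\]
By induction, $\|d^{(t)}\|\le\max_{s\le t_0}\|d^{(s)}\|$ for all $t$, so
$L=\limsup_t\|d^{(t)}\|$ is finite. Fix $\epsilon>0$. All sufficiently late
updates read only from iterates of norm at most $L+\epsilon$, and every
component is updated infinitely often. Hence $L\le\theta(L+\epsilon)$.
Letting $\epsilon\to0$ gives $L=0$.
\end{IEEEproof}

\section{Discussion}

Written in terms of messages, the hypothesis of Theorem~\ref{th:main} takes
the following form, which is Corollary~1 of \cite{MV}.

\begin{corollary}{\bf (Initial Messages)}\\
Suppose that $f$ has a convex decomposition $\{g_i,g_{ij}\}$ such that
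$g_{ij}-f_{ij}+J^{(0)}_{i\to j}+J^{(0)}_{j\to i}$ is convex on every edge.
Then the estimates produced by \eqref{eq:J} converge to $x^*$.
\end{corollary}

The other main conclusions of \cite{MV} are also recovered. A fixed point of
$F$ below some $v\in\Vscr$ is a constant trajectory, so it equals $\gamma^*$
by Theorem~\ref{th:quad}. The matrix of absolute values of the limiting
linear update is diagonally similar to $\mathrm{diag}(\bar v\gamma^*)S$.
Inequality \eqref{eq:key} for $\bar v$ shows that its spectral radius is less
than one. This is Lemma~3 of \cite{MV}, which is proved there by walk-sums.

One cannot simply assume that $\gamma^{(0)}\le\bar v$. On a cycle of length
$n$ with $|\Gamma_{ij}|=1/4$, let $v_{ij}$ be $12$ in one direction and $2$
in the other. Then $v\in\Vscr$, but $v\le\bar v$ fails for every choice of
$w$, since the entries of $\bar v$ multiply to $4^n$ around the cycle. The
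proof avoids this obstacle because $\gamma^*$ lies below both vectors, and
only the limit of the coefficients matters in Lemma~\ref{le:contraction}.

Finally, the method gives an explicit rate in the synchronous case. Let
$\rho(B)$ be the spectral radius of $B$, and fix $\mu\in(\rho(B),1)$. Using
$\mu I-B$ in place of $I-B$ in Lemma~\ref{le:scaled} yields $w>\0$ with
$Bw<\mu w$, so that $\bar v/\mu\in\Vscr$. Lemma~\ref{le:contraction}, with
this vector, applies to $\mu^{-t}d^{(t)}$ in \eqref{eq:linerr}. By
\eqref{eq:xerr}, $x^{(t)}-x^*=O(\mu^t)$ from every convex-dominated initial
condition. Rates governed by $\rho(B)$ were obtained in \cite{MVconvex,ZF}
for the initial conditions considered there.

\end{document}
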